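\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ein}{E_{\rm in}}
\newcommand{\Eout}{E_{\rm out}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Nondegenerate solutions with maximal rank]{Nondegenerate Nodal Solutions to the Yamabe Problem with Maximal Rank in Every Dimension}
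\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge3$ we construct nodal solutions of
$$-\Delta Q=\frac{n(n-2)}4|Q|^{\frac4{n-2}}Q,\qquad Q\in\mathcal D^{1,2}(\R^n),$$
of arbitrarily large energy, which are nondegenerate in the sense of Duyckaerts--Kenig--Merle and have the maximal rank $\cN=\frac{(n+1)(n+2)}2$. Such solutions were known only for $n=4$. Their bubbles lie on mutually orthogonal great circles of $\Sn$, and no relation among the numbers of bubbles on different circles is required. We also compute their Morse index.
\end{abstract}
\maketitle

\part*{Introduction}

We study the equation
\begin{equation}\label{prob}
-\Delta Q=\gamma|Q|^{p-1}Q,\qquad Q\in\mathcal D^{1,2}(\R^n),\qquad \gamma:=\frac{n(n-2)}4,\quad p:=\frac{n+2}{n-2},
\end{equation}
for $n\ge3$. Its solutions are the stationary states of the energy-critical focusing wave equation. The positive ones are the translates and dilates of
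$$U(y):=\Big(\frac2{1+|y|^2}\Big)^{\frac{n-2}2},$$
see \cite{CGS}. Nodal solutions were first found by Ding \cite{D}. Del Pino, Musso, Pacard and Pistoia \cite{dPMPP,dPMPP2} later built nodal solutions by placing many negative bubbles along circles and tori.

The equation is invariant under the M\"obius group, whose dimension is
$$\cN:=2n+1+\frac{n(n-1)}2=\frac{(n+1)(n+2)}2 .$$
For a conformal Killing field $X$ put
\begin{equation}\label{DX}
D_X:=X+\frac{n-2}{2n}\dv X .
\end{equation}
If $Q$ solves \eqref{prob}, the space $\tilde{\mathcal I}_Q$ of all functions $D_XQ$ is contained in
$$\mathcal I_Q:=\{\varphi\in\mathcal D^{1,2}(\R^n):\ -\Delta\varphi=p\gamma|Q|^{p-1}\varphi\}.$$

\begin{definition}
The \emph{rank} of $Q$ is $\dim\tilde{\mathcal I}_Q$, and it is \emph{maximal} if it equals $\cN$. The solution $Q$ is \emph{nondegenerate} if $\mathcal I_Q=\tilde{\mathcal I}_Q$.
\end{definition}

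Nondegeneracy was introduced by Duyckaerts, Kenig and Merle \cite{DKM} as a hypothesis in their rigidity theorem for the wave equation. The bubble $U$ is nondegenerate of rank $n+1$ \cite{BE}. Musso and Wei \cite{MW} proved nondegeneracy for solutions with one ring of bubbles, which have rank $3n$, and asked whether a nondegenerate solution can have maximal rank. Medina, Musso and Wei \cite{MMW} treated two rings with comparable numbers of bubbles, for $n\ge4$. The rank is then $5(n-1)$, which is maximal for $n=4$. They conjectured that more rings would settle all even dimensions, and left the odd dimensions open.

Medina and Musso \cite{MM} and Li and Sun \cite{LiS} obtained solutions of maximal rank for $n=3$ by doubling a ring, without proving nondegeneracy. Liu and Sun \cite{LS} have recently shown that these double rings are nondegenerate for $n\ge4$, where their rank $4n-2$ is less than $\cN$; they announce the case $n=3$ for a later paper. Neves and Pistoia \cite{NP} found nondegenerate solutions of rank $(n+1)(n+5)/4<\cN$ in large odd dimensions. As far as we know, $n=4$ has remained the only dimension with an example that is both nondegenerate and of maximal rank. We answer the question in all dimensions.

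\begin{theorem}\label{main}
For every $n\ge3$, problem \eqref{prob} has nodal solutions of arbitrarily large energy which are nondegenerate and have maximal rank.
\end{theorem}

We describe the solutions on the sphere. Writing $Q=U\cdot(u\circ\pi)$, with $\pi:\R^n\to\Sn$ the inverse stereographic projection, turns \eqref{prob} into
\begin{equation}\label{sphere}
Pu=f(u)\ \text{ on }\Sn,\qquad P:=-\Delta+\gamma,\quad f(s):=\gamma|s|^{p-1}s .
\end{equation}
It identifies $\mathcal I_Q$ with the kernel of $P-f'(u)$, and $\tilde{\mathcal I}_Q$ with the space of all $D_Xu$, where $X$ is now a conformal Killing field of $\Sn$. Put $\nu:=n-2$ and let $|x-\xi|$ be the distance in $\R^{n+1}$. The positive solutions of \eqref{sphere} are
$$U_{\mu,\xi}(x):=\Big(\frac{2\mu}{\mu^2+(1-\mu^2/4)|x-\xi|^2}\Big)^{\nu/2},\qquad 0<\mu\le2,\quad\xi\in\Sn .$$

Fix an integer $1\le\ell\le(n+1)/2$, set $m:=n+1-2\ell$, and write
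$$x=(z_1,\dots,z_\ell,x')\in\mathbb C^\ell\times\R^m=\R^{n+1}.$$
On the great circle $\cC_a:=\{|z_a|=1\}$ take the \emph{ring} $\Xi_a$ of the $k_a$ points $\xi_{a,l}$ with $z_a=e^{2\pi il/k_a}$. Finally let
$$\Lambda(k):=\sum_{l=1}^{k-1}\Big(2\sin\frac{\pi l}k\Big)^{-\nu}.$$
Theorem \ref{main} is the case $\ell=\lfloor(n+1)/2\rfloor$ of the next result, since then $m\le1$.

\begin{theorem}\label{precise}
Let $n\ge3$ and $1\le\ell\le(n+1)/2$. There is $k_0=k_0(n)$ such that, for all integers $k_1,\dots,k_\ell\ge k_0$, equation \eqref{sphere} has a solution
\begin{equation}\label{form}
u=1-\sum_{a=1}^\ell\sum_{\xi\in\Xi_a}U_{\mu_a,\xi}+\phi,
\end{equation}
where $(2\mu_a)^{\nu/2}\Lambda(k_a)\to1$ and $\|\phi\|_\infty\to0$ as $\min_ak_a\to\infty$, with the following properties.
\begin{itemize}
\item[(i)] $\int|u|^{p+1}=(1+\sum_ak_a+o(1))\,|\Sn|$.
\item[(ii)] $u$ is nondegenerate, and its rank is $\cN-\frac{m(m-1)}2$.
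\item[(iii)] The Morse index of $u$, that is, the number of negative eigenvalues of $P-f'(u)$, is $1+2\sum_ak_a+\ell(n+2\ell-3)$.
\end{itemize}
\end{theorem}

\begin{remark}
For $\ell=1,2$ we recover the ranks $3n$ and $5(n-1)$. For even $n$ the configuration is the one proposed in \cite{MMW}; bubbles on several linked great circles already occur in \cite{dPMPP2}. For odd $n$ no doubling is needed, because $\R^{n+1}$ has room for one more circle than $\R^n$. The last circle becomes a straight line under stereographic projection.
\end{remark}

\begin{remark}
The Fourier decomposition along a ring comes from \cite{MW}. A Hermitian reduced form, combined with estimates by Newtonian potentials, is also used in \cite{LS}. Here the test functions are built from the exact solution, and each Fourier mode is compared with a rigid motion of its ring. The decisive modes tilt two rings against each other. They are null to leading order, and we compute their contribution from the Green function of $-\Delta-n$. The only nondegeneracy result we use is that of $U$.
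\end{remark}

\begin{remark}
A solution of maximal rank may have finitely many symmetries, and ours do. We do not know whether a nondegenerate solution can have none.
\end{remark}

Throughout, $G(x,y)=c_n|x-y|^{-\nu}$, with $c_n=1/(\nu|\mathbb S^{n-1}|)$, denotes both $P^{-1}$ and its kernel. We write $\la F,F'\ra=\int_{\Sn}F\overline{F'}$. If $D_X^t$ is the formal transpose of $D_X$, conformal covariance and the chain rule give
\begin{equation}\label{cov}
\begin{gathered}
PD_X=-D_X^tP,\qquad f(u)D_Xu=\tfrac{\gamma}{p+1}\dv(|u|^{p+1}X),\\
-D_X^t(\chi f(u))=\chi f'(u)D_Xu+(X\chi)f(u)
\end{gathered}
\end{equation}
for any smooth function $\chi$. From now on $\chi$ is a fixed smooth cutoff with $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

All limits refer to $\min_ak_a\to\infty$, and the constants $C,c>0$ do not depend on the $k_a$. It suffices to argue along an arbitrary sequence of parameters, and we pass to subsequences freely. When a ring, or a point of a ring, has been fixed, we drop the subscript $a$ and write
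$$s_l:=2\pi l/k,\qquad d_l:=|\xi_l-\xi_0|=2|\sin(s_l/2)| .$$

Part \ref{P1} constructs the solution. Part \ref{P2} determines its kernel and its Morse index.

\part{Construction of the solution}\label{P1}

Let $\cG\subset O(n+1)$ be generated by $O(m)$, the rotations $z_a\mapsto e^{2\pi i/k_a}z_a$ and the reflections $z_a\mapsto\bar z_a$. This group fixes no nonzero vector. The isotropy group of a point $\xi\in\Xi:=\bigcup_a\Xi_a$ fixes only the multiples of $\xi$. In this part we prove the following.

\begin{theorem}\label{exist}
If all the $k_a$ are large, \eqref{sphere} has a $\cG$-invariant solution of the form \eqref{form}, with $(2\mu_a)^{\nu/2}\Lambda(k_a)\to1$ and $\|\phi\|_\infty\to0$. It satisfies (i) of Theorem \ref{precise}.
\end{theorem}

\section{Error of the approximation}

For $t\in[\frac12,2]^\ell$ define
$$\eps_a:=(2\mu_a)^{\nu/2}:=\frac{t_a}{\Lambda(k_a)},\qquad q_a:=k_a\eps_a,\qquad\eta_a:=\frac{\log k_a}{k_a}.$$
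Then $\eps\asymp k^{-\nu}$ if $n\ge4$, and $\eps\asymp(k\log k)^{-1}$ if $n=3$. In both cases
$$\mu\le Ck^{-2},\qquad k^{1-n}\le C\eps\eta,\qquad q\to0 .$$
For $\xi\in\Xi_a$ put $U_\xi:=U_{\mu_a,\xi}$, $r_\xi:=|x-\xi|$, $B_\xi:=\{r_\xi<2/k\}$ and $B'_\xi:=\{r_\xi<3/k\}$. The balls $B'_\xi$ are disjoint, and $U_\xi\asymp\eps(\mu+r_\xi)^{-\nu}$. If $\xi_0$ is the point of the ring nearest to $x$, then $r_{\xi_l}\ge d_l/2$. Hence
\begin{equation}\label{sum}
A_s:=\eps\sum_{\xi\in\Xi_a}(k^{-1}+r_\xi)^{-\nu-s}\le Ck^s\quad\text{on }\Sn,\qquad s\ge0 .
\end{equation}

The approximate solution and the basic weight are
$$u_0:=1-\sum_{\xi\in\Xi}U_\xi,\qquad \Theta:=1+\sum_{\xi\in\Xi}\theta_\xi,\qquad\theta_\xi:=\frac{\mu^2}{(\mu+r_\xi)^4}\mathbf 1_{B_\xi}.$$
By \eqref{sum}, $u_0=-U_\xi+O(1)$ on $B'_\xi$, and $u_0=O(1)$ where $r_\xi\ge1/k$ for all $\xi$. So $f'(u_0)\le C\Theta$. Also $u_0\to1$ locally uniformly off the circles. Integration in polar coordinates gives, for $R\ge1$,
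\begin{gather}
\int_{B_\xi}\Theta\le C\frac\eps k,\qquad\int_{B_\xi}\Theta\, r_\xi\le Ck^{-n-1},\label{th1}\\
G\theta_\xi\le C,\qquad G(\theta_\xi r_\xi)\le C\mu,\qquad G(\theta_\xi\mathbf 1_{\{r_\xi>R\mu\}})\le CR^{-2}.\label{th2}
\end{gather}
We shall often use two further observations. The first follows from \eqref{sum}, and the second from $W^{2,s}$ estimates with $s>n$.
\begin{itemize}
\item[(O1)] If each $F_\xi$, $\xi\in\Xi_a$, is supported in $\overline{B_\xi}$ and $\|F_\xi\|_1\le\delta\eps$, then $\sum_{\xi:\,x\notin B'_\xi}G|F_\xi|(x)\le C\delta$ for all $x$.
\item[(O2)] If $\|F\|_\infty\le C$ and $\|F\|_1\to0$, then $\|GF\|_{C^1}\to0$.
\end{itemize}
In particular $G\Theta\le C$ and $\|\Theta-1\|_1\to0$.

\begin{lemma}\label{err}
The error $E_0:=f(u_0)-Pu_0$ satisfies $\|E_0\|_1\to0$ and $\|GE_0\|_\infty\le C\max_a|t_a-1|+o(1)$.
\end{lemma}

\begin{proof}
We have $E_0=f(u_0)-\gamma+\sum_\xi f(U_\xi)$. Outside the balls $B_\xi$ this is bounded and tends to $0$ almost everywhere. For $\xi\in\Xi_a$, the function $u_0+U_\xi$ equals $1-t_a+o(1)$ at $\xi$, and its gradient is $O(k)$ on $B_\xi$. Therefore
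$$|E_0|\le C+C\theta_\xi\,(|t_a-1|+o(1)+kr_\xi)\qquad\text{on }B_\xi .$$
Now apply \eqref{th1}, \eqref{th2}, (O1) and (O2).
\end{proof}

\section{Building the solution}

The kernel of $L_U:=-\Delta-p\gamma U^{p-1}$ in $\mathcal D^{1,2}(\R^n)$ is spanned by $Z_0:=\frac\nu2U+y\cdot\nabla U$ and $Z_\iota:=\partial_\iota U$, $1\le\iota\le n$, and $L_U$ has one negative direction \cite{BE}. Choose a radial $\omega_0\in C_c^\infty(\{|y|<1\})$ with $\int\omega_0Z_0>0=\int\omega_0U$. Put $\omega_\iota:=\chi(2|y|)Z_\iota$ for $\iota\ge1$, and
$$\Pi_\infty\psi:=\sum_{\iota=0}^n\omega_\iota\int_{\R^n}\omega_\iota\psi .$$
The matrix $(\int\omega_\iota Z_{\iota'})$ is diagonal and positive. If $(L_U+\Pi_\infty)\psi=0$, testing with the $Z_\iota$ gives $\int\omega_\iota\psi=0$ for all $\iota$, and then $\psi=0$. So $L_U+\Pi_\infty$ is injective on $\mathcal D^{1,2}(\R^n)$.

Near $\xi\in\Xi$ we use the coordinates $x=\exp_\xi(\mu y)$, and we set $\omega_{\xi,\iota}(x):=\omega_\iota(y)$. Let $\Pi_*$ be the $L^2$ projection onto the linear functions, and
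$$\Pi_\xi\psi:=\mu^{-n-2}\sum_{\iota=0}^n\la\psi,\omega_{\xi,\iota}\ra\,\omega_{\xi,\iota},\qquad\Pi:=\Pi_*+\sum_{\xi\in\Xi}\Pi_\xi .$$
The operator $\Pi$ is symmetric, nonnegative and $\cG$-equivariant. It has rank $(n+1)(1+\sum_ak_a)$, and $|\Pi_\xi\psi|\le C\theta_\xi\|\psi\|_\infty$. Since $p\gamma-\gamma=n$, the operator
$$T_\infty:=(P-p\gamma+\Pi_*)^{-1}=(-\Delta-n+\Pi_*)^{-1}$$
exists. It is bounded on $L^1$.

\begin{lemma}\label{lin}
Let $V$ be a real continuous function with $|V-f'(u_0)|\le o(1)\Theta$. Then $T:=(P-V+\Pi)^{-1}$ exists, and for bounded $F$
\begin{equation}\label{Tb}
\|TF\|_\infty\le C\|GF\|_\infty,\qquad\|TF\|_1\le C\|F\|_1 .
\end{equation}
Moreover, if $F\to F_\infty$ in $L^1$, then $TF\to T_\infty F_\infty$ in $L^1$.
\end{lemma}

\begin{proof}
The operator $G(V-\Pi)$ is compact on $C(\Sn)$. So, for existence and the first bound, it suffices to exclude a sequence with $\|\psi\|_\infty=1$ and $\|\psi-G(V-\Pi)\psi\|_\infty\to0$. Write
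$$(V-\Pi)\psi=(p\gamma-\Pi_*)\psi+F_*+\sum_\xi F_\xi,\qquad F_\xi:=\big((V-p\gamma)\psi-\Pi_\xi\psi\big)\mathbf 1_{B_\xi}.$$
Then $|F_\xi|\le C\Theta$, while $F_*$ is bounded and $\|F_*\|_1+\sum_\xi\|F_\xi\|_1\to0$. The operator $I-G(p\gamma-\Pi_*)$ is invertible on $L^1$, so $\psi\to0$ in $L^1$. By (O2), $\psi=\sum_\xi GF_\xi+o(1)$ uniformly. By (O1), $\psi=GF_\xi+o(1)$ on each $B'_\xi$, and $\psi=o(1)$ outside these balls. Thus $\|GF_\xi\|_\infty\ge\frac12$ for some choice of $\xi$.

In the variable $y$ the functions $GF_\xi$ are locally bounded in $C^1$. So $\psi$ converges locally uniformly to a bounded function $\psi_\infty$. By \eqref{th2},
\begin{equation}\label{tail}
G(|F_\xi|\mathbf 1_{\{r_\xi>R\mu\}})\le CR^{-2}+o(1),
\end{equation}
and therefore $\psi_\infty$ is the Newtonian potential of $(p\gamma U^{p-1}-\Pi_\infty)\psi_\infty$. Iterating this identity gives $|\psi_\infty|\le C(1+|y|)^{-\nu}$. Hence $\psi_\infty\in\mathcal D^{1,2}(\R^n)$, and so $\psi_\infty=0$. Together with \eqref{tail} this gives $\|GF_\xi\|_\infty\to0$, a contradiction.

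The second bound follows by duality, since $T$ is symmetric and bounded on $L^\infty$. By density, it is then enough to prove the last assertion for a fixed bounded $F$. In that case $\psi=TF$ is uniformly bounded, and
$$(P-p\gamma+\Pi_*)\psi-F=(V-p\gamma)\psi-\sum_\xi\Pi_\xi\psi\to0\quad\text{in }L^1. \qedhere$$
\end{proof}

\begin{prop}\label{fix}
There is $\tau\in(0,\frac12)$ with the following property. For large $k_a$ and $t\in[1-\tau,1+\tau]^\ell$ there is a $\cG$-invariant $\phi\in C^2(\Sn)$, depending continuously on $t$ in $C(\Sn)$, such that $u:=u_0+\phi$ solves
\begin{equation}\label{proj}
Pu=f(u)-\Pi\phi .
\end{equation}
It satisfies $\|\phi\|_\infty\le C\max_a|t_a-1|+o(1)$ and $\|\phi\|_1\to0$.
\end{prop}

\begin{proof}
Take $V=f'(u_0)$ in Lemma \ref{lin}. Then \eqref{proj} reads $\phi=T(E_0+N(\phi))$, where $N(\phi):=f(u_0+\phi)-f(u_0)-f'(u_0)\phi$. For $\|\phi\|_\infty\le1$ we have
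\begin{equation}\label{hold}
|f'(u_0+\phi)-f'(u_0)|\le C\Theta\|\phi\|_\infty^{p_0},\qquad p_0:=\min\{1,p-1\}.
\end{equation}
By Lemma \ref{err} and $G\Theta\le C$, the right-hand side is a contraction of a ball $\{\|\phi\|_\infty\le C_1\tau\}$, if $C_1$ is large and then $\tau$ is small. This gives existence, continuity, invariance and the first bound. Next,
$$\|\phi\|_1\le C\|E_0\|_1+C\tau^{p_0}\int\Theta|\phi|\le o(1)+C\tau^{p_0}\|\phi\|_1,$$
which gives the second. Elliptic regularity gives $\phi\in C^2$.
\end{proof}

\section{Proof of Theorem \ref{exist}}

By symmetry, $\Pi_*\phi=0$ and $\Pi_\xi\phi=\beta_a\mu^{-2}\omega_{\xi,0}$ for $\xi\in\Xi_a$, with $|\beta_a|\le C$. We must choose $t$ so that all the $\beta_a$ vanish. We split $u$ into the potentials of its local sources:
$$\chi_\xi:=\chi(kr_\xi),\qquad\rho_\xi:=\chi_\xi Pu,\qquad v_\xi:=G\rho_\xi,\qquad\kappa_a:=-\int\rho_\xi,$$
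$$H_\xi:=u-v_\xi,\qquad v_*:=u-\sum_{\xi\in\Xi}v_\xi .$$

\begin{lemma}\label{loc}
Let $\xi\in\Xi_a$ and $r=r_\xi$.
\begin{itemize}
\item[(a)] $c_n\kappa=(1+o(1))\eps$, $\int|\rho_\xi|\le C\eps$ and $\int|\rho_\xi|r^2\le C\eps k^{-3}\eta$. For $F\in C^2$,
\begin{equation}\label{taylor}
\Big|\int\rho_\xi F+\kappa F(\xi)\Big|\le C\eps k^{-3}\eta\,\sup_{B_\xi}|\nabla^2F| .
\end{equation}
\item[(b)] $|v_\xi|+(\mu+r)|\nabla v_\xi|\le C\eps(\mu+r)^{-\nu}$ on $\Sn$.
\item[(c)] $v_*\to1$ in $C^1(\Sn)$, and $H_\xi(\xi)=1-t_a+o(1)$.
\item[(d)] On $B_\xi$ we have $|H_\xi|\le C$ and $|\nabla H_\xi|\le Ck^2r$. The same bounds hold for $\sum_{\xi'\in\Xi_a\setminus\{\xi\}}v_{\xi'}$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $u=-U_\xi+O(1)$ on $B_\xi$, we have $|\rho_\xi+\chi_\xi f(U_\xi)|\le C\Theta\mathbf 1_{B_\xi}$. Together with \eqref{th1} and $c_n\gamma\int_{\R^n}U^p=2^{\nu/2}$, this gives the value of $\kappa$. It also gives
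$$|\rho_\xi|\le C\big(\eps\mu^2(\mu+r)^{-n-2}+1\big)\mathbf 1_{B_\xi}.$$
Integrating this bound against $1$, $r^2$, $G$ and $|\nabla G|$ yields the two integral bounds in (a), and (b). The first moments of $\rho_\xi$ in normal coordinates vanish by symmetry, so \eqref{taylor} is Taylor's formula.

The function $P(v_*-1)=(1-\sum\chi_\xi)f(u)-\gamma$ is bounded and tends to $0$ in $L^1$. So $v_*\to1$ in $C^1$ by (O2). By \eqref{taylor}, the other points of $\Xi_a$ contribute $-(1+o(1))\eps\Lambda(k)$ to $H_\xi(\xi)$. Each other ring $\Xi_b$ contributes $O(q_b)$. This proves (c).

By (b), (c) and \eqref{sum}, $H_\xi$ is bounded on $B'_\xi$. The function $PH_\xi=(1-\chi_\xi)f(u)$ is bounded there and vanishes for $r<1/k$. Interior estimates give $|\nabla H_\xi|\le Ck$ on $B_\xi$, and $|\nabla^2H_\xi|\le Ck^2$ for $r<1/(2k)$. Since $\nabla H_\xi(\xi)=0$ by symmetry, (d) follows. The same argument applies to the sum.
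\end{proof}

Consider the dilation field at $\xi$,
$$X_\xi:=\tfrac2\nu\big((x\cdot\xi)x-\xi\big),\qquad D_{X_\xi}=X_\xi+x\cdot\xi .$$
It satisfies $|X_\xi|\le Cr$ and $(D_{X_\xi}F)(\xi)=F(\xi)$. By Lemma \ref{loc}(d),
\begin{equation}\label{DH}
|D_{X_\xi}H_\xi-H_\xi(\xi)|\le Ck^2r^2\quad\text{on }B_\xi .
\end{equation}
We compute $\int\rho_\xi D_{X_\xi}u$ in two ways. By \eqref{cov}, $\int Pv\,D_Xv=0$ for every real $v\in C^2$. Taking $v=v_\xi$ and using \eqref{DH}, we get
$$\int\rho_\xi D_{X_\xi}u=\int\rho_\xi D_{X_\xi}H_\xi=-\kappa H_\xi(\xi)+O(\eps\eta/k).$$
On the other hand, \eqref{proj} and \eqref{cov} give
\begin{align*}
\int\rho_\xi D_{X_\xi}u&=-\frac\gamma{p+1}\int|u|^{p+1}X_\xi\chi_\xi-\beta_a\mu^{-2}\int\omega_{\xi,0}D_{X_\xi}u\\
&=O(k^{-n})+\frac2\nu\beta_a\mu^{\nu/2}\Big(\int\omega_0Z_0+o(1)\Big).
\end{align*}
In the last step we moved $D_{X_\xi}$ onto $\omega_{\xi,0}$ and used that $\mu^{\nu/2}u\to-U$ locally uniformly in $y$. Hence, for a constant $c>0$,
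$$(c+o(1))\beta_a=-H_\xi(\xi)+O(\eta/k)=t_a-1+o(1).$$
By the Poincar\'e--Miranda theorem there is $t\in[1-\tau,1+\tau]^\ell$ at which all the $\beta_a$ vanish. For this $t$ the function $u$ solves \eqref{sphere}, and
\begin{equation}\label{bal}
H_\xi(\xi)=O(\eta/k),\qquad t_a\to1,\qquad\|\phi\|_\infty\to0 .
\end{equation}
Finally, $\int_{B_\xi}|u|^{p+1}=|\Sn|+O(\eps)$, and outside these balls $u$ is bounded and tends to $1$. This proves (i), and Theorem \ref{exist} follows. \qed

\part{Nondegeneracy}\label{P2}

Let $u$ be the solution just constructed, and put $V:=f'(u)$ and $L:=P-V$. By \eqref{hold} and \eqref{bal}, Lemma \ref{lin} applies, and we set $T:=(L+\Pi)^{-1}$. We first compute the rank.

\begin{lemma}\label{stab}
$D_Xu=0$ if and only if $X\in\mathfrak{so}(m)$. Hence $u$ has rank $\cN-\frac{m(m-1)}2$.
\end{lemma}

\begin{proof}
Suppose that $D_Xu=0$, and write $X=Y+\nabla\lambda$, with $Y$ a Killing field and $\lambda$ a linear function. By \eqref{cov}, $\dv(|u|^{p+1}X)=0$, so
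$$\int|u|^{p+1}(Y\lambda+|\nabla\lambda|^2)=0 .$$
The function $Y\lambda$ is linear, so its contribution vanishes by $\cG$-invariance. Thus $\lambda=0$.

Let $\mathcal S$ be the identity component of the group of rotations preserving $u$. Since $u(\xi)\to-\infty$ and $u$ is bounded outside the disjoint balls $B_\xi$, the orbit $\mathcal S\xi$ lies in $B_\xi$. Its barycenter is nonzero and is fixed by $\mathcal S$. It is also fixed by the isotropy group of $\xi$ in $\cG$, which normalizes $\mathcal S$. So it is a multiple of $\xi$. Hence $\mathcal S$ fixes $\Xi$, and $\mathcal S=SO(m)$.
\end{proof}

The rest of the proof rests on three facts about the operator $M:=L-LTL=\Pi-\Pi T\Pi$ and its Hermitian form
$$S(\Phi,\Phi'):=\la M\Phi,\Phi'\ra=\la L\Phi,\Phi'\ra-\la TL\Phi,L\Phi'\ra,\qquad S(\Phi):=S(\Phi,\Phi).$$
Note that $M$ commutes with $\cG$ and vanishes on $\ker L$ and on $\ker\Pi$.

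\medskip
\noindent\textbf{Fact 1.} \emph{With $\ind$ denoting the number of negative eigenvalues,}
\begin{equation}\label{inertia}
\dim\ker L=\rank\Pi-\rank M,\qquad\ind L=\ind(L+\Pi)+\ind M .
\end{equation}

Indeed, write $\Pi=\mathsf B\mathsf B^*$, with $\mathsf B$ injective on $\R^{\rank\Pi}$. Then $M=\mathsf B(I-\mathsf B^*T\mathsf B)\mathsf B^*$, and
$$\la L\psi,\psi\ra+|\mathsf c-\mathsf B^*\psi|^2=\la(L+\Pi)(\psi-T\mathsf{Bc}),\psi-T\mathsf{Bc}\ra+\mathsf c\cdot(I-\mathsf B^*T\mathsf B)\mathsf c .$$
Comparing the nullities and the indices of the two sides, as forms in $(\psi,\mathsf c)$, gives \eqref{inertia}.

\medskip
We bound $\rank M$ from below by evaluating $S$ on the following functions. Fix a ring $\Xi_a$, and write $v_l,\chi_l,X_l,\dots$ for the objects attached to $\xi_l$. Let $Y$ be a complex Killing field with $|Y|\le2$, and let $h\in\mathbb Z$, $\alpha\in\R$. A \emph{wave} is a function
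$$\Phi=\sum_{l=0}^{k-1}\Phi_l,\qquad\Phi_l:=e^{ihs_l}(Y+i\alpha D_{X_l})v_l .$$
Its \emph{size} is $J:=\max\{1,|h|,|\alpha|\}$. The associated \emph{rigid wave} is $\Phi^\circ:=Y\sum_lv_l$. For each frequency $j$ with $-k/2<j\le k/2$ we single out two kinds of waves.
\begin{itemize}
\item \emph{Planar waves.} Here $h=j$, and $Y$ is either $0$ or the generator $\partial_s$ of the rotations $z_a\mapsto e^{is}z_a$. They are combinations of the \emph{dilation wave} ($Y=0$, $\alpha=1$) and the \emph{tangential wave} ($Y=\partial_s$, $\alpha=0$).
\item \emph{Normal waves.} Here $h=j-1$, $\alpha=0$ and $Y=z_a\nabla\lambda-\lambda\nabla z_a$, where $\lambda$ is one of the $n-1$ functions $z_b,\bar z_b$ ($b\ne a$), $x'_1,\dots,x'_m$. The gradients are those of $\R^{n+1}$.
\end{itemize}

\noindent\textbf{Fact 2.} \emph{If $\Phi,\Phi'$ are waves of size $1$ on different rings $\Xi_a,\Xi_b$, then}
$$|\la L\Phi,\Phi'\ra|+|S(\Phi,\Phi')|\le Cq_aq_b .$$
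\emph{If both are the rigid waves of $Y=z_a\nabla z_b-z_b\nabla z_a$, then $S(\Phi,\Phi')/(q_aq_b)$ tends to a positive constant.}

\medskip
\noindent\textbf{Fact 3.} \emph{On each ring, and for $0\le j\le k/2$:}
\begin{itemize}
\item[(a)] \emph{$S(\Phi)\le-cq$ for the dilation wave and the normal waves with $j=0$, and for the tangential waves with $j\ge1$;}
\item[(b)] \emph{$S(\Phi)>0$ for the normal waves with $j\ge2$;}
\item[(c)] \emph{for each $j\ge1$ there is a planar wave of frequency $j$ with $S(\Phi)>0$.}
\end{itemize}

We estimate $L\Phi$ in Section \ref{sW}, prove Facts 2 and 3 in Sections \ref{sF2} and \ref{sF3}, and conclude in Section \ref{sfin}.

\section{The error of a wave}\label{sW}

Let $\Phi$ be a wave. Put $\Psi_l:=\Phi-\Phi_l$ and $\zeta:=1-\sum_l\chi_l$, the sum being over the ring of $\Phi$. With $X=Y+i\alpha X_l$, formula \eqref{cov} gives
\begin{equation}\label{Rl}
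R_l:=P\Phi_l-\chi_lV\Phi_l=e^{ihs_l}\big(\chi_lVD_XH_l+(X\chi_l)f(u)\big).
\end{equation}
Consequently
\begin{equation}\label{E}
E:=L\Phi=\Ein+\Eout,\qquad\Ein:=\sum_l(R_l-\chi_lV\Psi_l),\quad\Eout:=-\zeta V\Phi .
\end{equation}
A superscript $\circ$ marks the same objects for $\Phi^\circ$. We have $|e^{ihs_{l'}}-e^{ihs_l}|\le CJ|\xi_{l'}-\xi_l|$. So Lemma \ref{loc}(b),(d) and \eqref{sum} give, on $B_l$,
\begin{equation}\label{inner}
\begin{aligned}
|\Psi^\circ_l|&\le Ck^2r_l,&\qquad|\Psi_l-e^{ihs_l}\Psi^\circ_l|&\le CJ,\\
|R^\circ_l|&\le C\Theta k^2r_l,&|R_l-e^{ihs_l}R_l^\circ|&\le CJ\Theta .
\end{aligned}
\end{equation}
By \eqref{th1}, \eqref{th2} and (O1), it follows that
\begin{equation}\label{Ein}
\|\Ein\|_1\le Cq\eta J,\qquad\|G|\Ein|\|_\infty\le CJ .
\end{equation}
On the support of $\zeta$ we compare $\Phi$ with $e^{ihs_l}\Phi^\circ$, where $\xi_l$ is the nearest point of the ring. With $A_0,A_1$ as in \eqref{sum}, we find
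\begin{equation}\label{outer}
|\Phi^\circ|\le CA_1,\qquad|\Phi|\le C(A_1+|\alpha|A_0),\qquad\big||\Phi|-|\Phi^\circ|\big|\le CJA_0 .
\end{equation}
Clearly $A_0\le CA_1$. Let $\varrho:=k^{-1}+\dist(x,\cC_a)$. Comparing sums with integrals,
\begin{equation}\label{A}
A_1\le Cq\varrho^{-\nu},\qquad A_0\le\begin{cases}Cq\varrho^{1-\nu}&\text{if }n\ge4,\\ Cq\log(4/\varrho)&\text{if }n=3.\end{cases}
\end{equation}
The circle has codimension $\nu+1$. Hence $A_1/q$ is dominated by a fixed integrable function, and so is $A_0A_1/q^2$ when $n=3$. Moreover
\begin{equation}\label{zV}
\zeta V\le C+C\sum_{\xi\notin\Xi_a}\theta_\xi .
\end{equation}
The last sum tends to $0$ in $L^1$, has bounded potential, and is supported where $A_1\le Cq$.

Put $\bar\eta:=\eta$ if $n\ge4$, and $\bar\eta:=q$ if $n=3$. Then
\begin{equation}\label{far}
\int\zeta VA_1\le Cq,\qquad\int\zeta VA_0A_1\le Cq\bar\eta,\qquad\|G(\zeta VA_1)\|_\infty\le C\bar\eta .
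\end{equation}
The first two bounds follow from \eqref{A} and \eqref{zV}. For the third, the potential of $(k^{-1}+r_l)^{-\nu-1}$ is at most $C(k^{-1}+r_l)^{1-\nu}$ if $n\ge4$, and at most $C\log(4/(k^{-1}+r_l))$ if $n=3$; now sum over $l$. In particular $\|\Eout\|_1\le CqJ$ and $\|G|\Eout|\|_\infty\le C\bar\eta J$.

By the symmetry of $T$,
$$\la TE,E\ra=\la TE,\Ein\ra+\la\Ein,T\Eout\ra+\la T\Eout,\Eout\ra .$$
So \eqref{Tb} and \eqref{Ein} yield
\begin{equation}\label{schur}
|\la TE,E\ra|\le Cq\eta J^2+C\bar\eta J\|\Eout\|_1\le Cq\bar\eta J^2 .
\end{equation}

\section{Proof of Fact 2}\label{sF2}

A prime marks the objects attached to $\Phi'$. Let $\cO_a$ be the $\frac14$-neighborhood of $\cC_a$.

\medskip\noindent\emph{Step 1: the term $\la L\Phi,\Phi'\ra$.} We have $\Ein=P\Phi-(1-\zeta)V\Phi$ and $1=(1-\zeta)+(1-\zeta')+\zeta\zeta'$. Hence
\begin{equation}\label{cross}
\la L\Phi,\Phi'\ra=-\la P\Phi,\Phi'\ra+\la\Ein,\Phi'\ra+\la\Phi,\Ein'\ra-\int\zeta\zeta'V\Phi\overline{\Phi'} .
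\end{equation}
On $\cO_a$ the function $\Phi'$ and its derivatives are $O(q_b)$, and symmetrically on $\cO_b$. Since $P\Phi$ is a sum of terms $-e^{ihs_l}D_X^t\rho_l$, the first term is $O(q_aq_b)$. The next two are $o(q_aq_b)$ by \eqref{Ein}. The last is $O(q_aq_b)$ by \eqref{outer} and \eqref{far}.

\medskip\noindent\emph{Step 2: the term $\la TE,E'\ra$.} We claim that if $F$ is bounded and vanishes outside $\cO_a$, then
\begin{equation}\label{offd}
\sup_{\cO_b}|TF|\le C\|F\|_1 .
\end{equation}
Let $\psi=TF$. Let $\tilde\chi$ be a fixed cutoff, equal to $1$ on $\cO_b$ and supported within distance $\frac12$ of $\cC_b$. It commutes with $V$ and with every $\Pi_\xi$, so
$$(L+\Pi)(\tilde\chi\psi)=[P,\tilde\chi]\psi+[\Pi_*,\tilde\chi]\psi .$$
In a fixed neighborhood of the support of $\nabla\tilde\chi$, the potential $V$ is bounded and $L\psi=-\Pi_*\psi$. By interior estimates, the right-hand side above is bounded by $C\|\psi\|_1$. Now \eqref{Tb} gives \eqref{offd}.

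Write $E_1:=E\mathbf 1_{\cO_a}$ and $E_2:=E-E_1$, so that $|E_2|\le Cq_a\Theta$ and $\|E\|_1\le Cq_a$. Split $E'$ in the same way, using $\cO_b$. Then
\begin{equation}\label{three}
\la TE,E'\ra=\la TE_1,E_1'\ra+\la TE_2,E'\ra+\la E_1,TE_2'\ra .
\end{equation}
Each term is $O(q_aq_b)$, by \eqref{offd} and \eqref{Tb}. This proves the first assertion.

\medskip\noindent\emph{Step 3: the limit for rigid waves.} Let $\delta_a$ be the normalized arclength measure of $\cC_a$, and put $\sigma:=Y\delta_a$, $\sigma':=Y\delta_b$. By Lemma \ref{loc}(a), $c_n\Phi/q_a\to-G\sigma$ smoothly off $\cC_a$. By \eqref{Ein}, \eqref{zV} and dominated convergence, $c_nE/q_a\to p\gamma G\sigma$ in $L^1$. The same holds for $\Phi'$ and $E'$.

After normalization, each term of \eqref{three} pairs two factors that converge in $L^1$, by Lemma \ref{lin}, and one of them is uniformly bounded on the support of the other. So we can pass to the limit in \eqref{three}. We can do so in \eqref{cross} by dominated convergence. This gives
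\begin{align*}
\frac{c_n^2S(\Phi,\Phi')}{q_aq_b}\to{}&-\la G\sigma,\sigma'\ra-p\gamma\la G\sigma,G\sigma'\ra-(p\gamma)^2\la T_\infty G\sigma,G\sigma'\ra\\
&=-\la T_\infty\sigma,\sigma'\ra .
\end{align*}
The pairings make sense because the singular supports are disjoint. The last equality is the resolvent identity; it applies because $\sigma$ is even, so that $\Pi_*\sigma=0$. Since $T_\infty$ commutes with rotations, the limit equals
$$\int\overline YYw\,d\delta_b,\qquad w:=T_\infty\delta_a .$$

The function $w$ solves $-\Delta w-nw=\delta_a$ and is invariant under $O(2)\times O(n-1)$. Off $\cC_a$ it is therefore an analytic function of $t=|z_a|^2\in[0,1)$, and
$$4t(1-t)w_{tt}+(4-2(n+1)t)w_t+nw=0 .$$
Its Taylor coefficients $w_d$ at $t=0$ satisfy
$$4(d+1)^2w_{d+1}=(2d+n)(2d-1)w_d .$$
Thus the series converges for $t<1$, we have $w_1=-nw_0/4$, and every $w_d$ with $d\ge1$ has the sign of $w_1$. The kernel of $T_\infty$ is asymptotic to $G$ near the diagonal, so $w\to+\infty$ as $t\to1$. Hence $w_1>0$.

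Finally, $Yt=-2z_az_b$ and $\overline YYt=4|z_b|^2-4|z_a|^2$. So $\overline YYw=4w_1$ on $\cC_b$, and the limit is $4w_1>0$. \qed

\section{Proof of Fact 3}\label{sF3}

We begin with the rigid waves.

\begin{lemma}\label{rigid}
Every rigid wave satisfies $S(\Phi^\circ)=o(q)$. If $Y=\partial_s$, then $S(\Phi^\circ)=0$.
\end{lemma}

\begin{proof}
We have $Yu=\Phi^\circ+Yv_*+\sum_{b\ne a}\Phi_b^\circ$, where $\Phi^\circ_b$ is the rigid wave of $Y$ on $\Xi_b$. Since $L(Yu)=0$,
$$\la L\Phi^\circ,\Phi^\circ\ra=-\la E^\circ,Yv_*\ra-\sum_{b\ne a}\la L\Phi^\circ,\Phi^\circ_b\ra .$$
This is $o(q)$, by $\|E^\circ\|_1\le Cq$, Lemma \ref{loc}(c) and Fact 2. Now use \eqref{schur}.

For $Y=\partial_s$, consider the functions that are odd under $z_a\mapsto\bar z_a$ and invariant under the other generators of $\cG$. Both $\Phi^\circ$ and $Yu$ belong to this class. On it $\Pi$ has rank one, since only the direction tangent to $\cC_a$ at the points of $\Xi_a$ has this symmetry. Also $Yu\neq0$ by Lemma \ref{stab}, so $\Pi Yu=(L+\Pi)Yu\ne0$. Thus $\Phi^\circ\in\mathbb C\,Yu+\ker\Pi$, and $M\Phi^\circ=0$.
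\end{proof}

Let $K(s):=|2\sin(s/2)|^{-\nu}$ and $\Sigma_j:=\sum_{l\ne0}d_l^{-n}(1-\cos js_l)$. For a planar wave with $Y=\partial_s$ define
\begin{equation}\label{I}
I:=\sum_{l\ne0}\big[\alpha^2K(s_l)\cos js_l+2\alpha K'(s_l)\sin js_l+K''(s_l)(1-\cos js_l)\big].
\end{equation}
If $Y=0$, keep only the first term. For a normal wave define $I:=\nu|\nabla\lambda|^2(\Sigma_1-\Sigma_j)$.

\begin{prop}\label{exp}
For planar and normal waves,
\begin{equation}\label{expan}
S(\Phi)=S(\Phi^\circ)-c_nk\kappa^2I+O(q\bar\eta J^2).
\end{equation}
If $n=3$, and both $\Phi/(qJ)$ and $\Phi^\circ/(qJ)$ tend to $0$ locally uniformly off $\cC_a$, then the error is $o(q^2J^2)$.
\end{prop}

\begin{proof}
We use \eqref{E}, the identity $\chi_lV\Phi_l=P\Phi_l-R_l$, and the symmetry of the ring. They give
\begin{multline*}
\la L\Phi,\Phi\ra=k\Big[\la R_0,\Phi_0\ra-\la\Psi_0,P\Phi_0\ra+2\operatorname{Re}\la R_0,\Psi_0\ra-\int\chi_0V|\Psi_0|^2\Big]\\
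-\int\zeta V|\Phi|^2 .
\end{multline*}
We subtract the same identity for $\Phi^\circ$ and estimate the differences term by term.

\smallskip\noindent\emph{The first term.} The difference is zero if $\alpha=0$. For a planar wave, the terms linear in $\alpha$ vanish by the reflection $z_a\mapsto\bar z_a$. By \eqref{Rl}, \eqref{DH}, \eqref{bal} and Lemma \ref{loc}(b), the coefficient of $\alpha^2$ is at most
$$C\int_{B_0}\big(\Theta\,(\eta/k+k^2r_0^2)+1\big)U_{\xi_0}\le C\eps\eta .$$

\smallskip\noindent\emph{The second term.} By \eqref{cov},
$$\la\Psi_0,P\Phi_0\ra=\sum_{l\ne0}e^{ihs_l}\iint\rho_0(x)\rho_l(y)\,(\overline Y-i\alpha D_{X_0})_x(Y+i\alpha D_{X_l})_y\,G(x,y).$$
Subtracting the rigid wave replaces $e^{ihs_l}$ by $e^{ihs_l}-1=O(Jd_l)$ in the part containing $\overline Y_xY_y$. On $B_0\times B_l$ we have $|x-y|\asymp d_l$. In the bounds for $G$ and its derivatives, each $Y$ costs a factor $d_l^{-1}$, while $D_{X_0}$ and $D_{X_l}$ cost a constant. By \eqref{taylor} in each variable, replacing $\rho_0,\rho_l$ by point masses $-\kappa$ at $\xi_0,\xi_l$ therefore changes the difference by at most
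$$C\eps^2k^{-3}\eta\sum_{l\ne0}\big(Jd_l^{-\nu-3}+J^2d_l^{-\nu-2}\big)\le C\eps\eta J^2 .$$
It remains to evaluate the kernel at $(\xi_0,\xi_l)$. For a planar wave with $Y=\partial_s$ it equals $c_n(\alpha^2K-2i\alpha K'-K'')(s_l)$, and for $Y=0$ only the first term is present. For a normal wave it equals $c_n\nu|\nabla\lambda|^2e^{is_l}d_l^{-n}$. In each case the difference is $c_n\kappa^2I+O(\eps\eta J^2)$.

\smallskip\noindent\emph{The third and fourth terms.} By \eqref{inner} and \eqref{th1}, their differences are at most
$$CJ\int_{B_0}\Theta\,(J+k^2r_0)\le C\eps\eta J^2 .$$

\smallskip\noindent\emph{The last term.} By \eqref{outer} and \eqref{far},
\begin{equation}\label{last}
\int\zeta V\big||\Phi|^2-|\Phi^\circ|^2\big|\le CJ^2\int\zeta VA_0A_1\le Cq\bar\eta J^2 .
\end{equation}

Applying \eqref{schur} to $\Phi$ and to $\Phi^\circ$, we obtain \eqref{expan}. Under the extra hypothesis for $n=3$, dominated convergence shows that the left side of \eqref{last} is $o(q^2J^2)$, and that $\|\Eout\|_1+\|\Eout^\circ\|_1=o(qJ)$. All the remaining errors are $O(q\eta J^2)=o(q^2J^2)$.
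\end{proof}

In what follows we use that $c_nk\kappa^2\asymp q\eps$ and $\eps\Lambda(k)\to1$.

\medskip\noindent\textbf{Proof of (a) and (b).} For $j=0$ we have $I=\Lambda(k)$ for the dilation wave and $I=\frac\nu2|\nabla\lambda|^2\Lambda(k)$ for a normal wave. Lemma \ref{rigid} and \eqref{expan} give $S(\Phi)\le-cq$.

For $1\le j\le k/2$ put
$$\mathsf m_j:=j^2\quad\text{if }n\ge4,\qquad\mathsf m_j:=j^2\,\frac{\log(k/j)}{\log k}\quad\text{if }n=3 .$$
In both cases $\mathsf m_j\ge j^2/(1+\log_2j)\ge c$. The terms with $1\le l\le k/(2j)$ show that $\eps\Sigma_j\ge c\,\mathsf m_j$. Since
$$K''=\nu(\nu+1)K^{n/\nu}\cos^2(s/2)+\tfrac\nu4K\ge cK^{n/\nu},$$
the tangential wave has $\eps I\ge c\,\mathsf m_j$.

For fixed $j$ we have $\Sigma_j/\Sigma_1\to j^2$, because the weights $d_l^{-\nu}/\Lambda(k)$ concentrate at $s=0$. If $j\to\infty$, then $\Sigma_j/\Sigma_1\ge c\,\mathsf m_j\to\infty$. Hence a normal wave with $j\ge2$ has $\eps I\le-c\,\mathsf m_j$.

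By Lemma \ref{rigid}, it remains to check that for these waves the error in \eqref{expan} is $o(q\,\mathsf m_j)$. This is clear if $n\ge4$. If $n=3$, then $q^2j^2\asymp q\,\mathsf m_j/\log(k/j)$, which suffices when $k/j\to\infty$. Otherwise $j\to\infty$ along a subsequence. Since $\alpha=0$, both $\Phi$ and $\Phi^\circ$ are $O(q)$ locally off $\cC_a$, so the last assertion of Proposition \ref{exp} applies.

\medskip\noindent\textbf{Proof of (c) for $n\ge4$.} We may assume that $2\pi j/k\to\vartheta\in[0,\pi]$. Take $Y=\partial_s$ and $\alpha=\beta j$, with $\beta\in\R$ fixed. Index the ring by $-k/2<l\le k/2$. The $l$-th term of \eqref{I} is $O(j^2k^\nu|l|^{-\nu})$, and $\nu\ge2$. By dominated convergence,
$$\Big(\frac{2\pi}k\Big)^\nu\frac I{2j^2}\to\sum_{l\ge1}\frac1{l^\nu}\Big[\beta^2\cos l\vartheta-2\nu\beta\frac{\sin l\vartheta}{l\vartheta}+\nu(\nu+1)\frac{1-\cos l\vartheta}{l^2\vartheta^2}\Big].$$
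If $\vartheta=0$, the bracket means $\beta^2-2\nu\beta+\nu(\nu+1)/2$, which is negative for $\beta=\nu$. If $\vartheta>0$, the limit is
$$\beta^2g''(\vartheta)-2\nu\beta\frac{g'(\vartheta)}\vartheta+\nu(\nu+1)\frac{g(\vartheta)}{\vartheta^2},\qquad g(\vartheta):=\sum_{l\ge1}\frac{1-\cos l\vartheta}{l^n}.$$
By Lemma \ref{ineq} in the Appendix,
$$\nu^2g'^2-\nu(\nu+1)gg''\ge\tfrac12\nu(\nu+1)(g'^2-2gg'')>0 .$$
So this polynomial in $\beta$ has a simple real root, and is negative for some $\beta$. For that choice $\eps I\le-cj^2$, and Lemma \ref{rigid} and \eqref{expan} give $S(\Phi)\ge cqj^2$.

\medskip\noindent\textbf{Proof of (c) for $n=3$.} Take $Y=\partial_s$ and $\alpha=j$. Then $I=\sum_{l=1}^{k-1}W''(s_l)$, where
$$W(s):=K(s)(1-\cos js)=\sum_{d=1}^j\sin\big((d-\tfrac12)s\big),\qquad0<s<2\pi .$$
Summing over $l$ gives the exact formula
$$I=-\sum_{d=1}^j(d-\tfrac12)^2\cot\frac{(2d-1)\pi}{2k}.$$
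All the cotangents are positive, and those with $d\le(j+1)/2$ are at least $ck/d$. So $I\le-ckj^2$, and the main term of \eqref{expan} is at least $cq^2j^2$.

To control the error, let $\xi(s)\in\cC_a$ be the point with $z_a=e^{is}$. Locally uniformly off $\cC_a$, \eqref{taylor} gives
$$\Phi(x)=\kappa\sum_l\frac{d}{ds}\Big(e^{ijs}G(x,\xi(s))\Big)\Big|_{s=s_l}+o(qj).$$
If $\widehat G_d(x)$ are the Fourier coefficients of $s\mapsto G(x,\xi(s))$, the sum equals
$$k\sum_{d\equiv-j\ ({\rm mod}\ k)}i(d+j)\widehat G_d(x).$$
The term $d=-j$ vanishes. All the others have $|d|\ge k/2$, and the $\widehat G_d$ decay rapidly. Hence $\Phi/(qj)\to0$. The same computation with $j=0$ gives $\Phi^\circ/q\to0$. By Proposition \ref{exp} and Lemma \ref{rigid}, $S(\Phi)\ge(c-o(1))q^2j^2>0$. \qed

\section{Final argument}\label{sfin}

\noindent\textbf{Proof of Theorem \ref{precise}(ii).} Let $\Gamma\subset\cG$ be the abelian group generated by the rotations $z_a\mapsto e^{2\pi i/k_a}z_a$ and the sign changes of the coordinates $x'_\iota$. We name a character of $\Gamma$ by a monomial that transforms according to it. A planar wave on $\Xi_a$ has character $z_a^j$, and a normal wave has character $z_a^j\lambda$. Functions with different characters are $S$-orthogonal.

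There are $(n+1)\sum_ak_a$ dilation, tangential and normal waves. The reflections $z_a\mapsto\bar z_a$ permute the characters. They preserve the signature of $S$ and the number of waves in a character. So it is enough to consider exponents between $0$ and $k_a/2$. We list the characters that contain waves.
\begin{enumerate}
\item $z_a^j\lambda$ with $j\ge2$. There is one wave, and $S$ is positive on it by Fact 3(b).
\item $z_a^j$ with $j\ge2$. There are two waves. By Fact 3(a),(c), $S$ takes both signs on their span.
\item $z_a$. There are $\ell+1$ waves: two planar waves on $\Xi_a$, and one normal wave with $j=0$ on each other ring. Fact 3(c) gives a positive direction. On the tangential wave and the $\ell-1$ normal waves, the matrix of $S$ has diagonal entries at most $-cq_b$ and off-diagonal entries $O(q_bq_{b'})=o(\sqrt{q_bq_{b'}})$, by Fact 3(a) and Fact 2. So it is negative definite.
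\item $x'_\iota$. There are $\ell$ normal waves with $j=0$, and $S$ is negative definite on them for the same reason.
\item The trivial character. There are $2\ell$ waves, and $S$ is negative definite on the $\ell$ dilation waves, again for the same reason.
\item $z_ax'_\iota$. There is one wave, which we do not use.
\item $z_az_b$ with $a\ne b$. There are two waves. By the second part of Fact 2, $S$ has rank at least one on their span.
\end{enumerate}
In cases (1)--(4) the rank of $S$ is at least the number of waves. Counting the reflected characters, we lose at most $\ell$ in case (5), $2\ell m$ in case (6), and $4\binom\ell2$ in case (7). The total loss is at most
$$\ell+2\ell m+2\ell(\ell-1)=\binom{n+1}2-\binom m2 .$$
Since $\rank\Pi=(n+1)(1+\sum_ak_a)$, Fact 1 gives
$$\dim\ker L\le n+1+\binom{n+1}2-\binom m2=\cN-\frac{m(m-1)}2 .$$
By Lemma \ref{stab}, the functions $D_Xu\in\ker L$ already form a space of this dimension. So they exhaust the kernel. This proves (ii), and with it Theorem \ref{main}. \qed

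\medskip\noindent\textbf{Proof of Theorem \ref{precise}(iii).} We compute the two terms in \eqref{inertia}.

\smallskip\noindent\emph{The index of $M$.} Equality holds in the count above, so the list accounts for the whole rank of $M$. Cases (1)--(5) give one negative planar direction for each ring and each frequency, and $n-1$ negative normal directions for each ring.

In case (7), $M$ has rank one, so $S(\psi)=\pm|\mathfrak l(\psi)|^2$ on this character, for some linear functional $\mathfrak l$. Let $Y,\Phi,\Phi'$ be as in the second part of Fact 2. On this character, $\Pi\psi$ is determined by two moments $\mathfrak l_a(\psi)$ and $\mathfrak l_b(\psi)$. Here $\mathfrak l_a$ is the pairing with the combination of the $\omega_{\xi_{a,0},\iota}$ that has the symmetry of $z_b$, and $\mathfrak l_b$ is defined symmetrically. Since $M$ vanishes on $\ker\Pi$ and on $Yu$, the functional $\mathfrak l$ is a multiple of
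$$\frac{\mathfrak l_a}{\mathfrak l_a(Yu)}-\frac{\mathfrak l_b}{\mathfrak l_b(Yu)}.$$
Rescaling at $\xi_{a,0}$ gives $|\mathfrak l_a(Yu)|\asymp\mu_a^{n/2}$. By Lemma \ref{loc}(b),(d), both $\mathfrak l_a(Yu-\Phi)$ and $\mathfrak l_a(\Phi')$ are $O(\mu_a^n)$. The same holds with the rings exchanged. So the displayed functional tends to $1$ on $\Phi$ and to $-1$ on $\Phi'$. As $S(\Phi,\Phi')$ is asymptotic to a positive number, the sign is negative. Therefore
$$\ind M=\sum_ak_a+(n-1)\ell+2\ell(\ell-1).$$

\smallskip\noindent\emph{The index of $L+\Pi$.} We show that it is $1+\sum_ak_a$. Since $\Pi_\infty U=0$, the form of $L_U+\Pi_\infty$ is negative on $U$, and hence on some radial $\varphi\in C_c^\infty(\R^n)$. Let $\varphi_\xi:=\mu^{-\nu/2}\varphi(y)$ near $\xi$. Let $\varphi_*:=1-\sum_\xi\chi(r_\xi/(R\mu))$, with $R$ fixed and large. These functions have disjoint supports, and
$$\la(L+\Pi_\xi)\varphi_\xi,\varphi_\xi\ra\le-c,\qquad\la L\varphi_*,\varphi_*\ra\le-n|\Sn|+o(1),\qquad\Pi\varphi_*=0 .$$
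The contribution of $\Pi_*$ is negligible, because the $\varphi_\xi$ are orthogonal in $L^2$ and $\|\varphi_\xi\|_2\to0$. So $\ind(L+\Pi)\ge1+\sum_ak_a$.

Conversely, for large $A$ the form of $L_U+AU^p\otimes U^p$ is nonnegative, with kernel spanned by the $Z_\iota$. Adding $\Pi_\infty$ makes it coercive on $\mathcal D^{1,2}(\R^n)$. By density, $L_U+\Pi_\infty+\omega'\otimes\omega'$ is coercive for some radial $\omega'\in C_c^\infty(\R^n)$. Define $\Pi'_\xi$ from $\omega'$ as $\Pi_\xi$ was defined from the $\omega_\iota$. Let $\Pi'$ be the sum of the $\Pi'_\xi$ and of $n+1$ times the projection onto the constants.

The first part of the proof of Lemma \ref{lin} uses only the bounds on $V$ and $\Pi_\xi$ and the injectivity of the two limit operators, on $\Sn$ and on $\R^n$. For $P-sV+\Pi+\Pi'$ with $0\le s\le1$, both limit operators are positive definite. So this operator is invertible for all $s\in[0,1]$. It is positive for $s=0$, and hence for $s=1$. Therefore $\ind(L+\Pi)\le\rank\Pi'=1+\sum_ak_a$.

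Adding the two indices gives (iii). \qed

\section{Appendix}

The condition $gg''<\frac{n-2}{n-1}g'^2$ is due to Musso and Wei \cite{MW}. In the arXiv version of their paper it is a hypothesis, checked numerically for $n\le48$. A stronger inequality has a short proof.

\begin{lemma}\label{ineq}
Let $n\ge4$ and $g(\vartheta)=\sum_{l\ge1}l^{-n}(1-\cos l\vartheta)$. Then $g'^2>2gg''$ on $(0,\pi]$.
\end{lemma}

\begin{proof}
From $l^{-\nu}=\frac1{(\nu-1)!}\int_0^\infty t^{\nu-1}e^{-lt}\,dt$ we get
$$g''(\vartheta)=\sum_{l\ge1}\frac{\cos l\vartheta}{l^\nu}=\frac1{2(\nu-1)!}\int_0^\infty t^{\nu-1}\Big(\frac{\sinh t}{\cosh t-\cos\vartheta}-1\Big)dt .$$
Hence $g'''<0$ on $(0,\pi)$. The function $g'^2-2gg''$ is continuous on $[0,\pi]$ and vanishes at $0$. Its derivative $-2gg'''$ is positive on $(0,\pi)$.
\end{proof}

\end{document}
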